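\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\K}{\mathbf{k}}
\newcommand{\V}{\mathbf{v}}
\newcommand{\X}{\mathbf{x}}
\newcommand{\Y}{\mathbf{y}}
\newcommand{\E}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Lorentz Transformation of the Equilibrium Spectrum of Interacting Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moving observer can describe black-body radiation by a scalar temperature that depends on the direction.
It was recently shown that this description fails for massive free fields.
In this paper, we treat an arbitrary local quantum field, with any mass, spin, statistics, chemical potential and interaction.
We assume that its two-point function obeys positivity, locality and the relativistic Kubo-Martin-Schwinger condition.
We prove that a directional temperature exists, even in a small solid angle and above a high frequency threshold, if and only if the spectral function is concentrated on the light cone.
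Nevertheless, one transformation law is common to all fields: the temperature read by a detector of speed $v$ tends to $T\sqrt{(1+v)/(1-v)}$ at large energy gap.
These readings determine the four-vector temperature.
Finally, the detector can obey detailed balance, even up to a bounded factor, for at most one nonzero speed in each direction.
This bound is attained, and the exception disappears for a real scalar field with a positive screening spectrum.
\end{abstract}

\maketitle

\section{Introduction}

How temperature changes under a Lorentz boost has been debated for more than a century.
For a body with rest temperature $T$ and speed $v$, Einstein and Planck obtained $T/\gamma$, where $\gamma=1/\sqrt{1-v^2}$ and $\hbar=c=k_B=1$ \cite{einstein,planck}.
Ott argued for $\gamma T$ \cite{ott}, and Landsberg for $T$ \cite{landsberg}.
Van Kampen used instead a four-vector $\beta^\mu$ conjugate to the four-momentum \cite{kampen}.

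Black-body radiation is the standard test case.
An observer with velocity $\V$ finds a Planck spectrum in each direction of propagation $\hat\K'$, with the temperature \cite{peebles,ford}
\begin{equation}\label{dipole}
T'(\hat\K')=\frac{T}{\gamma(1+\V\cdot\hat\K')}.
\end{equation}
This is the dipole of the cosmic microwave background.
Xu, Shi and Quan extended the calculation to massive free bosons and fermions \cite{xu}.
They found that no function of the direction alone can replace Eq.~(\ref{dipole}), and concluded that the four-vector is needed.
Their argument relies on the free dispersion relation.
An interacting field has no such relation, since its spectrum is broadened and extends to spacelike momenta.

A second line of work asks what a moving thermometer reads.
For the free massless field, the response of a pointlike detector is not Planckian \cite{costa,matsas}, and it depends on the coupling \cite{papadatos}.
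At large energy gap it is dominated by the quanta that arrive head-on \cite{hodgkinson,papadatos}.
The known model-independent results are of another kind.
Sewell proved that a state cannot obey the Kubo-Martin-Schwinger (KMS) condition in two frames in relative motion \cite{sewell}.
Passegger and Verch gave conditions under which the KMS states of two such frames are disjoint \cite{passegger}.
These theorems concern all observables together, and do not tell what a given probe sees.
Recent studies find effective temperatures whose transformation depends on the medium \cite{vakili}, or propose to measure $\beta^\mu$ from field fluctuations \cite{wolfson}.

Here we treat both questions for a general local field, without expanding in its interaction.
We determine all fields that admit a directional temperature, which contains the conclusion of Ref.~\cite{xu} as a special case.
We prove that the high-frequency reading of a moving detector is the same for all fields.
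We also show that the response of each single probe fails to be thermal, except possibly at one speed per direction.

The main tool is a lower bound on the spectral weight near the light cone.
Earlier work gives upper bounds at spacelike momenta \cite{bros96,banerjee}, and asymptotic formulas based on an operator product expansion \cite{caronhuot,manenti}.
We assume no such expansion.
Our bound is a thermal counterpart of the theorem of Borchers and Buchholz that locality makes the boundary of a positive energy-momentum spectrum Lorentz invariant \cite{borchers}.
Its proof adapts the argument behind Hardy's uncertainty principle \cite{hardy}.

The paper proceeds as follows.
In Sec.~\ref{spectrum}, we state the assumptions, prove the lower bound, and write the spectrum in the moving frame.
In Sec.~\ref{analysis}, we derive the three results and test them on examples.
Section~\ref{summary} is a summary, and the appendices contain the auxiliary estimates.

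\section{Equilibrium spectrum of a local field seen from a moving frame}\label{spectrum}

\subsection{Setup}

We work in $d\ge2$ space dimensions, with signature $(+,-,\dots,-)$.
The system is at rest in the frame $i$.
It has four-velocity $u$, inverse temperature $\beta=1/T$ and chemical potential $\alpha/\beta$, so that $\beta^\mu=\beta u^\mu$.
The observer is at rest in the frame $i'$, with velocity $\V=v\hat\V$, $0<v<1$, and four-velocity $w$.
A four-momentum $p$ has components $(\omega,\K)$ in $i$ and $(\omega',\K')$ in $i'$.

We write $V_+$ for the open forward cone, $|p|$ for the Euclidean norm, and $\check\mu$ for the image of a measure $\mu$ under $p\to-p$.
The positive constants $c$, $C$ and $N$ may change from line to line.
The notation $A\asymp B$ means $cB\le A\le CB$.

Let $\phi$ be any component of an elementary or composite field.
We put $\sigma=1$ for bosons and $\sigma=-1$ for fermions, and make four assumptions.

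(A1) \emph{Positivity.} The state is translation invariant, and there are positive tempered measures $\mu_\pm$ with
\begin{equation}
\begin{split}
\langle\phi(x)\phi^\dagger(0)\rangle&=\int e^{-ip\cdot x}\,d\mu_+(p),\\
\langle\phi^\dagger(x)\phi(0)\rangle&=\int e^{-ip\cdot x}\,d\mu_-(p).
\end{split}
\end{equation}
Their sum $W=\mu_++\mu_-$ counts particles and antiparticles together.

(A2) \emph{Locality.} The function $\langle\phi(x)\phi^\dagger(0)-\sigma\phi^\dagger(0)\phi(x)\rangle$ vanishes for spacelike $x$, but not identically.

(A3) \emph{KMS condition.} $d\check\mu_\mp=e^{-\beta\omega\pm\alpha}\,d\mu_\pm$.

(A4) \emph{Relativistic KMS condition.} For every $b$ in the double cone $D=V_+\cap(\beta u-V_+)$,
\begin{equation}
Z(b)=\int e^{-b\cdot p}\,dW(p)<\infty .
\end{equation}

Assumption (A4) is the two-point form of the condition that Bros and Buchholz introduced as the thermal substitute for positivity of the energy in all frames \cite{bros94}.
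Formally, $Z(b)$ is built from $\mathrm{Tr}[e^{-(\beta u-b)\cdot P}\phi\,e^{-b\cdot P}\phi^\dagger]$, and $D$ is the set where both exponentials damp.
The condition can be checked directly for free fields.
For an interacting theory, we take (A1)--(A4) as hypotheses.
Rotation invariance is not required.

\subsection{Spectral function at equilibrium}

The spectral functions of $\phi$ and $\phi^\dagger$ are
\begin{equation}
\rho_\pm=\mu_\pm-\sigma\check\mu_\mp=(1-\sigma e^{-\beta\omega\pm\alpha})\mu_\pm .
\end{equation}
The Fourier transform of $\rho_+$ is the function in (A2), and $\rho_-=-\sigma\check\rho_+$.
Put $\kappa=1$ for bosons and $\kappa=0$ for fermions, and define
\begin{equation}
\nu=(\beta\omega-\alpha)^\kappa\rho_++(\beta\omega+\alpha)^\kappa\rho_- .
\end{equation}
Both terms are positive, and $\nu$ has the same null sets as $|\rho_+|+|\rho_-|$.
With $\omega_1=(2|\alpha|+1)/\beta$, the definitions give
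\begin{equation}\label{compare}
\begin{gathered}
\check W\asymp e^{-\beta\omega}W,\qquad
\nu\le C(1+|p|)^\kappa(W+\check W),\\
\nu\asymp\omega^\kappa W\quad\text{on }\{\omega\ge\omega_1\}.
\end{gathered}
\end{equation}

If $q\notin\overline V_+$, there is a $b\in V_+$ with $b\cdot q<0$, and a small multiple of $b$ lies in $D$.
Then $e^{-b\cdot p}$ grows exponentially in a conic neighborhood of $q$.
By (A4) and compactness, each closed cone $K$ with $K\cap\overline V_+=\{0\}$ admits a $c>0$ such that
\begin{equation}\label{decay}
\int_K e^{c|p|}\,dW<\infty .
\end{equation}
Hence $\nu$ has three properties, none of which refers to a frame.

(P1) It is positive, tempered, even in $p$, and nonzero.

(P2) Its Fourier transform vanishes at spacelike points.

(P3) On each closed cone of spacelike vectors, $e^{c|p|}$ is $\nu$-integrable for some $c>0$.

Locality makes $\nu$ regular in the three-momentum (see Appendix~\ref{app:local}).
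In any frame, and for any Schwartz function $f$, the $\K$-marginal of $f(\omega)d\nu$ has a continuous density $\nu_\K[f]$:
\begin{equation}\label{density}
\int f(\omega)g(\K)\,d\nu=\int\nu_\K[f]\,g(\K)\,d^d\K .
\end{equation}
For a Gaussian $f$, this density is entire in $\K$, and for $0<s\le1$,
\begin{equation}\label{gauss}
\big|\nu_\K[e^{-s\omega^2}]\big|\le Cs^{-N}(1+|\K|)^N e^{s(|\im\K|+1)^2}.
\end{equation}

\subsection{Spectral weight near the light cone}

We now show that the spectral weight cannot stay away from the light cone, in any direction or at any large scale.

\emph{Let $\nu$ be any measure with (P1)--(P3), and let $O$ be an open set containing a nonzero future null vector. Then there is an $A$ such that}
\begin{equation}\label{lower}
\nu(RO)\ge R^{-A}\quad\text{\emph{for all sufficiently large }}R .
\end{equation}

Since $d\ge2$, the set $O$ contains two future null vectors that are not parallel.
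In this subsection, $(\omega,\K)$ refers to their center-of-momentum frame.
After a rescaling of $O$, the two vectors are $(1,\pm\E)$ with $|\E|=1$.
Thus $O'=O\cup(-O)$ contains $(\pm1,\E)$, and $\nu(RO')\le2\nu(RO)$ because $\nu$ is even.

Suppose that Eq.~(\ref{lower}) fails for every $A$.
Then there are $R_j\to\infty$ and $L_j$ with
\begin{equation}\label{contrary}
\nu(R_jO')\le e^{-L_j},\quad \frac{L_j}{\ln R_j}\to\infty,\quad L_j\le\sqrt{R_j}.
\end{equation}
The last condition is met by decreasing $L_j$.
Choose a ball $B$ with $\nu(\mathbb R\times B)>0$, put $s_j=L_j/R_j^2$, and define entire functions of $z=\xi+i\eta$ by
\begin{equation}
H_j(z)=e^{L_jz^2}\int_B\nu_{\mathbf q+R_jz\E}[e^{-s_j\omega^2}]\,d^d\mathbf q .
\end{equation}
The functions $h_j=L_j^{-1}\ln|H_j|$ are subharmonic.
Any power of $R_j$ is $e^{o(L_j)}$, so Eq.~(\ref{gauss}) gives, uniformly on compact sets,
\begin{equation}\label{h1}
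h_j(z)\le(\xi^2-\eta^2)+\eta^2+o(1)=\xi^2+o(1).
\end{equation}

On the real axis,
\begin{equation}\label{Hreal}
H_j(\xi)=\int_{\K\in B+R_j\xi\E}e^{L_j(\xi^2-\omega^2/R_j^2)}\,d\nu .
\end{equation}
In particular $H_j(0)\ge\int_{\K\in B}e^{-\omega^2}d\nu>0$, so
\begin{equation}\label{h2}
\lim_j h_j(0)=0 .
\end{equation}
For fixed $\xi\ne0$ and $a>0$, we use two estimates of Eq.~(\ref{Hreal}).

(i) If $a<|\xi|$, the region $|\omega|\le aR_j$ lies, for large $j$, in a fixed closed spacelike cone and has $|p|\ge R_j|\xi|/2$.
By (P3) and $L_j\le\sqrt{R_j}$, it contributes $O(e^{-cR_j})$.

(ii) In the region $|\omega|\ge aR_j$, we have $e^{-L_j\omega^2/R_j^2}\le e^{-(L_j-1)a^2}e^{-\omega^2/R_j^2}$.
Since $\nu$ is tempered, this region contributes at most $CR_j^Ne^{L_j(\xi^2-a^2)}$.

Letting $a$ increase to $|\xi|$, we obtain
\begin{equation}\label{h3}
\limsup_j h_j(\xi)\le0\quad\text{for real }\xi .
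\end{equation}
Next choose $0<\delta<1/4$ so that $O'$ contains the balls of radius $3\delta$ around $(\pm1,\E)$, and let $|\xi-1|<\delta$.
For large $j$, the region $\big||\omega|/R_j-\xi\big|\le\delta$ lies in $R_jO'$.
By Eq.~(\ref{contrary}), it contributes at most $e^{-(1-2\delta\xi)L_j}$, and $2\delta\xi<1$.
The rest is covered by (i) with $a=\xi-\delta$ and by (ii) with $a=\xi+\delta$.
Therefore
\begin{equation}\label{h4}
\limsup_j h_j(\xi)<0\quad\text{for }|\xi-1|<\delta .
\end{equation}

Let $h$ be the upper semicontinuous regularization of $\limsup_jh_j$.
The $h_j$ are locally uniformly bounded above.
By the Brelot-Cartan theorem, $h$ is then subharmonic, and it equals $\limsup_jh_j$ outside a polar set \cite{ransford}.
Equations~(\ref{h1}) and (\ref{h2}) give $h\le\xi^2$ and $h(0)=0$.
Apply the Poisson inequality to $h_j$ in half-discs based on the real axis.
Fatou's lemma and Eq.~(\ref{h3}) give $\limsup_jh_j\le C|\eta|$ locally, so $h\le0$ on the real axis.

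Now take $0<\vartheta<\pi/2$.
The subharmonic function $h-\xi\eta\cot\vartheta$ is nonpositive on both edges of the sector $0\le\arg z\le\vartheta$.
It is bounded above by $C|z|^2$, and $2<\pi/\vartheta$.
By the Phragm\'en-Lindel\"of theorem, it is nonpositive in the sector \cite{ransford}.
The limit $\vartheta\to\pi/2$ gives $h\le0$ in the first quadrant, and the other quadrants are treated in the same way.

A subharmonic function that is bounded above in the plane is constant, so $h\equiv0$.
This contradicts Eq.~(\ref{h4}), because an interval is not polar.
Equation~(\ref{lower}) is proved.

\subsection{Spectrum in the frame of the moving observer}

In the frame $i'$, we have $\beta_\mu p^\mu=\beta\gamma(\omega'+\V\cdot\K')$.
Assumption (A3) then takes the familiar covariant form of the fluctuation-dissipation relation \cite{weldon},
\begin{equation}\label{fdt}
\sigma\mu_\pm+\check\mu_\mp=\sigma\Big[\coth\frac{\beta\gamma(\omega'+\V\cdot\K')\mp\alpha}{2}\Big]^{\sigma}\rho_\pm .
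\end{equation}
For bosons, the hyperplane where the argument vanishes is excluded.

A free scalar field in $d=3$ has $d\rho_+=d^3\K'/[(2\pi)^32\omega']$ on the positive mass shell.
Multiplying Eq.~(\ref{fdt}) by $\omega'^2$ gives the energy density per unit frequency and solid angle,
\begin{equation}
\frac{\omega'^2\sqrt{\omega'^2-m^2}}{2(2\pi)^3}\coth\frac{\beta_\mu p^\mu-\alpha}{2},
\end{equation}
which is the bosonic spectrum of Ref.~\cite{xu}.
The choice $\sigma=-1$ gives the fermionic factor $-\tanh$ found there.

The energy of an interacting field is not a sum over modes.
We therefore take Eq.~(\ref{fdt}), the fluctuation spectrum recorded by an instrument coupled to $\phi$, as its spectrum.
Whether a scalar temperature describes it depends on where the unknown measures $\rho_\pm$ carry weight.

\section{Analysis of the scalar and four-vector temperatures}\label{analysis}

Throughout this section, the field satisfies (A1)--(A4).

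\subsection{Failure of the directional temperature for interacting fields}

Let $U$ be a nonempty open set of directions, and let $\omega_*\ge0$.
We say that the observer finds a directional temperature in the region $\mathcal C=\{\hat\K'\in U,\ \omega'>\omega_*\}$ if there is a measurable function $T'$ on $U$ such that
\begin{equation}\label{scalar}
\beta\gamma(\omega'+\V\cdot\K')=\frac{\omega'}{T'(\hat\K')}
\end{equation}
for $\nu$-almost every $p\in\mathcal C$.
The thermal factor in Eq.~(\ref{fdt}) then has its rest-frame form in each direction.
This is the criterion of Ref.~\cite{xu}, but it is imposed only on a part of the spectrum.

\emph{Result 1. If one moving observer finds a directional temperature in one such region, then $\rho_\pm$ are concentrated on the light cone $p^2=0$. Conversely, if they are concentrated there, Eq.~(\ref{dipole}) holds for all observers, directions and positive frequencies.}

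The converse follows by inserting $|\K'|=\omega'$ in Eq.~(\ref{scalar}).
For the direct statement, shrink $U$ so that $\V\cdot\hat\K'\ne0$ on it.
Equation~(\ref{scalar}) then becomes
\begin{equation}\label{ratio}
|\K'|/\omega'=r(\hat\K')
\end{equation}
with a measurable function $r$.

Suppose that $\tilde\nu=(p^2)^2\nu$ is nonzero.
Multiplication by a polynomial acts as a differential operator in spacetime, so $\tilde\nu$ also obeys (P1)--(P3).
By Eq.~(\ref{lower}), $\tilde\nu(\mathcal C)>0$.
The light cone has zero $\tilde\nu$-measure.
Hence there is an open box $I\times B\subset\mathcal C$ of positive $\tilde\nu$-measure on which $\big||\K'|/\omega'-1\big|\ge\delta$ for some $\delta>0$.
Choose a smooth $f\ge0$ supported in $I$ such that $\tilde\nu_{\K'}[f]$ is positive somewhere in $B$.
By continuity, we can shrink $B$ so that it is positive on all of $B$.

Let $X$ be the set of $\K'\in B$ with $|r(\hat\K')-1|<\delta$.
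Equation~(\ref{ratio}) cannot hold on $I\times X$, so $\tilde\nu(I\times X)=0$.
By Eq.~(\ref{density}), $X$ has zero volume.
Thus $|r-1|\ge\delta$ almost everywhere in the open set $U'$ of directions that meet $B$.
By Eq.~(\ref{density}) again, the exceptional directions carry no weight.
Equation~(\ref{ratio}) now shows that $\tilde\nu$ vanishes on
\begin{equation}
\big\{\hat\K'\in U',\ \omega'>\omega_*,\ \big||\K'|/\omega'-1\big|<\delta\big\}.
\end{equation}
For large $R$, this set contains $RO$, where $O$ is a small neighborhood of a null vector.
This contradicts Eq.~(\ref{lower}).
Therefore $\tilde\nu=0$, which proves Result 1.

In other words, a directional temperature forces the (anti)commutator function to solve the free massless wave equation.
A rest mass destroys the scalar description, as found in Ref.~\cite{xu}.
So does a thermal mass, a finite width, a continuum, or Landau damping.
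Any one of them destroys it in every solid angle and above every threshold.

\subsection{High-frequency limit of the spectrum}

Consider a pointlike detector at rest in $i'$, coupled to particles and antiparticles with equal strength.
To lowest order in this coupling, its excitation and decay rates, integrated over the energy gaps in a set $I$, are proportional to
\begin{equation}
\Gamma_\uparrow(I)=\check W\{w\cdot p\in I\},\quad
\Gamma_\downarrow(I)=W\{w\cdot p\in I\}.
\end{equation}
These measures need not have smooth densities.
We therefore use bands $I_E=[E,(1+\epsilon)E]$, with any fixed $\epsilon>0$.
Define
\begin{equation}
\beta_v=\beta\sqrt{\frac{1-v}{1+v}} .
\end{equation}

\emph{Result 2. As $E\to\infty$, $\Gamma_\uparrow(I_E)=e^{-\beta_vE+o(E)}$ and $\Gamma_\downarrow(I_E)=e^{o(E)}$. The temperature read from their ratio therefore has the limit}
\begin{equation}\label{wien}
\lim_{E\to\infty}\frac{E}{\ln[\Gamma_\downarrow(I_E)/\Gamma_\uparrow(I_E)]}=T\sqrt{\frac{1+v}{1-v}} .
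\end{equation}

In the frame $i$, we have $w=\gamma(1,\V)$ and
\begin{equation}\label{null}
\beta u-\beta_vw=\lambda n,\quad n=(1,-\hat\V),\quad\lambda=\frac{\beta v}{1+v}.
\end{equation}
Since $n$ is null, $sw\in D$ for $0<s<\beta_v$.
For these $s$,
\begin{equation}
\begin{split}
\Gamma_\uparrow(I_E)&\le W\{w\cdot p\le-E\}\le e^{-sE}Z(sw),\\
\Gamma_\downarrow(I_E)&\le e^{s(1+\epsilon)E}Z(sw).
\end{split}
\end{equation}
Taking $s$ close to $\beta_v$ in the first line, and close to $0$ in the second, gives the two upper bounds.

For the lower bounds, take $0<\delta<\epsilon$ and
\begin{equation}
O=\{1<w\cdot p<1+\delta,\ \ \beta_v<\beta\omega<(1+\delta)\beta_v\}.
\end{equation}
Since $w\cdot n=\beta/\beta_v$, this open set contains the null vector $(1+\delta/2)(\beta_v/\beta)n$.
For large $E$, Eqs.~(\ref{lower}) and (\ref{compare}) give
\begin{equation}
\begin{split}
\Gamma_\downarrow(I_E)&\ge W(EO)\ge cE^{-A-1},\\
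\Gamma_\uparrow(I_E)&\ge\check W(EO)\ge cE^{-A-1}e^{-(1+\delta)\beta_vE}.
\end{split}
\end{equation}
As $\delta$ is arbitrary, Result 2 follows.

The right-hand side of Eq.~(\ref{wien}) is the largest value of the dipole (\ref{dipole}).
This value is thus shared by all fields, whatever their mass and interaction, and whichever local operator the detector couples to.

The limit also determines the four-vector temperature.
By Eq.~(\ref{null}), the points $\beta_vw$ lie on the past light cone with apex $\beta^\mu$.
An open set of observers traces out an open piece of this cone, and two of its generators fix the apex.
Hence two equilibrium states, even of different theories, give the same limits (\ref{wien}) for an open set of observers if and only if they have the same $\beta^\mu$.

\subsection{Failure of detailed balance for a moving detector}

We call the response at velocity $\V$ thermal if, for some real $\beta'$ and some $E_0>0$,
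\begin{equation}\label{thermal}
d\Gamma_\uparrow(E)\asymp e^{-\beta'E}\,d\Gamma_\downarrow(E)\quad\text{on }[E_0,\infty).
\end{equation}
Exact detailed balance, at any temperature and chemical potential, is a special case.

One part of the next result uses a further assumption.

(A5) \emph{Positive screening spectrum.} The field is Hermitian and bosonic, and $\alpha=0$.
For $0<\tau<\beta$ and $x>0$, its Euclidean correlator has the expansion
\begin{equation}\label{screen}
\begin{split}
G(\tau,x)&\equiv\int e^{-\tau\omega+ix\hat\V\cdot\K}\,dW\\
&=\sum_{l\in\mathbb Z}e^{2\pi il\tau/\beta}\int_0^\infty e^{-mx}\,d\varsigma_l(m),
\end{split}
\end{equation}
with positive measures $\varsigma_l$ and an absolutely convergent sum.
This is the usual expansion of a scalar correlator in screening masses.
It expresses reflection positivity across the planes orthogonal to $\hat\V$.

\emph{Result 3. In each direction $\hat\V$, the response is thermal for at most one speed $0<v<1$. If (A5) holds, it is thermal for no such speed.}

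Suppose that Eq.~(\ref{thermal}) holds.
By Result 2, $\beta_v$ lies between $\beta'$ and $(1+\epsilon)\beta'$ for every $\epsilon$, so $\beta'=\beta_v$.
Equations~(\ref{compare}) and (\ref{null}) give $e^{\beta_vw\cdot p}\check W\asymp e^{-\lambda n\cdot p}W$.
We multiply Eq.~(\ref{thermal}) by $e^{(\beta_v-s)E}$ and integrate, which yields
\begin{equation}\label{mirror}
Z(\lambda n+sw)+1\asymp Z(sw)+1\quad(s\to0^+).
\end{equation}
The added constants account for the region $w\cdot p<E_0$.
There $e^{-sw\cdot p}\le Ce^{-\beta_vw\cdot p/2}$ for small $s$, and both $\beta_vw/2$ and $\lambda n+\beta_vw/2$ lie in $D$.

We test Eq.~(\ref{mirror}) along suitable scales.
In Appendix~\ref{app:scale}, we construct sequences $R_j\to\infty$ and $M_j\to\infty$ with the following properties.
For every $b\in V_+$ and $\ell>0$, and for large $j$,
\begin{align}
Z(b/R_j)&\ge cM_j,\label{S0}\\
Z(tb/R_j)&\le Ct^{-N}M_j\quad(0<t\le1),\label{S1}\\
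\int_{n\cdot p\le\ell}e^{-b\cdot p/R_j}\,dW&=o(M_j).\label{S2}
\end{align}
The last line says that a local field cannot concentrate its weight along one null ray.

Assume for the moment that there are $\tilde\lambda\in(\lambda,\beta/2)$ and $\tilde w\in V_+$ such that, for each fixed $t\in(0,1]$,
\begin{equation}\label{beyond}
Z(\tilde\lambda n+t\tilde w/R_j)=O(M_j).
\end{equation}
Put $\theta=\lambda/\tilde\lambda$, and take $t$ so small that $b=(w-\theta t\tilde w)/(1-\theta)$ lies in $V_+$.
We split the integral $Z(\lambda n+w/R_j)$ at $n\cdot p=\ell$ and apply H\"older's inequality to the part $n\cdot p\le\ell$:
\begin{equation}
\begin{split}
&Z(\lambda n+w/R_j)\le e^{-\lambda\ell}Z(w/R_j)\\
&\quad+Z(\tilde\lambda n+t\tilde w/R_j)^\theta
\Big(\int_{n\cdot p\le\ell}e^{-b\cdot p/R_j}dW\Big)^{1-\theta}.
\end{split}
\end{equation}
The right-hand side is at most $Ce^{-\lambda\ell}M_j+o(M_j)$, with $C$ independent of $\ell$.
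Hence $Z(\lambda n+w/R_j)=o(M_j)$, which contradicts Eqs.~(\ref{mirror}) and (\ref{S0}).
Equation~(\ref{beyond}) therefore excludes a thermal response at speed $v$.

Now suppose that the response is thermal at a larger speed $\tilde v$ in the same direction, with four-velocity $\tilde w$.
Then $\tilde\lambda=\beta\tilde v/(1+\tilde v)$ lies in $(\lambda,\beta/2)$.
Equation~(\ref{mirror}) for $\tilde v$, together with Eq.~(\ref{S1}), gives Eq.~(\ref{beyond}).
Thus two speeds cannot both be thermal.
Under (A5), Eq.~(\ref{beyond}) holds with $\tilde w=u$ for every $\tilde\lambda\in(0,\beta/2)$, as we show in Appendix~\ref{app:screen}.
This proves Result 3.

\subsection{Explicit examples}

Our first example is the free real scalar field of mass $m$ in $d=3$, with thermal two-point function $\mathcal W_m(x)$.
Let $F_m(E)$ and $F_m(-E)$ be the excitation and decay rates at gap $E>0$, in a common normalization.
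They vanish for $E<m$.
For $E>m$ and $k=\sqrt{E^2-m^2}$, the angular integral of the Bose factor gives
\begin{equation}\label{free}
\begin{split}
F_m(E)&=\frac{1}{8\pi^2\beta\gamma v}\ln\frac{1-e^{-\beta\gamma(E+vk)}}{1-e^{-\beta\gamma(E-vk)}},\\
F_m(-E)&=F_m(E)+\frac{k}{4\pi^2}.
\end{split}
\end{equation}
For $m=0$, this is the result of Ref.~\cite{costa}.
At large $E$, the ratio of the two rates behaves as $e^{-\beta_vE}/(2\beta\gamma vE)$ for every $m$.
The exponent agrees with Result 2.
The factor $1/E$ violates Eq.~(\ref{thermal}), in agreement with Result 3.

The second example shows that the exceptional speed in Result 3 can take any prescribed value $v$.
Put $m_0=3/\beta_v$ and $\Delta_m=m_0\ln(m/m_0)$.
For $m\ge m_0$, we have $0\le\Delta_m<m/2$ and $e^{\beta_v\Delta_m}=(m/m_0)^3$.
Consider the generalized free field whose two-point function, of the form studied in Ref.~\cite{bros96}, is
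\begin{equation}\label{example}
\int_{m_0}^\infty\frac{dm}{m^2}\,\cos\Big(\frac{\Delta_m\hat\V\cdot\X}{\gamma v}\Big)\mathcal W_m(x).
\end{equation}
The cosine shifts $\K$ symmetrically by $O(\ln m)$, so (A1)--(A3) hold.
For $b\in D$, it multiplies the free $Z(b)$, which is $O(e^{-cm})$, by at most a power of $m$.
Thus (A4) holds too.
The rates at velocity $\V$ are
\begin{equation}
F(E)=\int_{m_0}^\infty\frac{dm}{2m^2}\big[F_m(E-\Delta_m)+F_m(E+\Delta_m)\big].
\end{equation}
Uniformly for $E>m\ge m_0$, Eq.~(\ref{free}) gives
\begin{equation}
F_m(E)\asymp e^{-\beta_vE}\,e^{-\beta\gamma vm^2/(E+k)}\,(1-e^{-2\beta\gamma vk}).
\end{equation}

Let $E$ be large, and note that $E-\Delta_m>-m$.
Then $F_m(E+\Delta_m)\le Ce^{-\beta_vE}$ and $F_m(E-\Delta_m)\le Cm^3e^{-\beta_vE-cm^2/E}$.
For $m\le\sqrt E$, we also have $F_m(E-\Delta_m)\ge cm^3e^{-\beta_vE}$.
Integration over $m$ gives $F(E)\asymp Ee^{-\beta_vE}$.
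In $F(-E)$, only $m<2E$ contributes, and each term in the brackets is $O(E)$.
The masses $m\le2m_0$ contribute at least $cE$, so $F(-E)\asymp E$.
Hence Eq.~(\ref{thermal}) holds, and the first part of Result 3 cannot be improved under (A1)--(A4).

Two further examples explain our hypotheses.
An acoustic field in $d=3$, with $\omega=c_s|\K|$ and $0<c_s<1$, obeys (A1)--(A3).
An observer with $v<c_s$ finds one value of $|\K'|/\omega'$ in each direction, and hence a directional temperature.
So Result 1 needs (A4).
In $d=1$, a chiral current has an exactly thermal response at every velocity, and its temperature is redshifted for an observer who moves along with it.
So Results 2 and 3 need $d\ge2$.

\section{Summary}\label{summary}

We have studied the equilibrium spectrum of a general local field in a moving frame, assuming positivity, locality and the relativistic KMS condition.
A directional scalar temperature exists exactly when the spectral function lies on the light cone.
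This extends the conclusion of Ref.~\cite{xu} from massive free fields to a classification that includes interacting and composite fields.
At high frequency, every field gives the reading $T\sqrt{(1+v)/(1-v)}$, and the readings of different observers determine $\beta^\mu$.
The response itself is thermal for at most one nonzero speed in each direction, and for none when the screening spectrum is positive.

These statements concern two-point spectra and weakly coupled detectors.
We have not obtained a rate of convergence in Eq.~(\ref{wien}).
We also leave open whether, without (A5), detailed balance at the exceptional speed can be exact, since the example (\ref{example}) gives it only up to a bounded factor.

\appendix

\section{Consequences of locality}\label{app:local}

Let $\hat\nu(t,\X)=\int e^{-i\omega t+i\K\cdot\X}d\nu$.
By (P1) and (P2), this is a tempered distribution supported in $|\X|\le|t|$.
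Let $\chi$ be a smooth function that equals $1$ below $1/2$ and $0$ above $1$.
For $0<s\le1$, put
\begin{equation}
\psi_s=\chi\big(\sqrt{1+\X^2/s^2}-\sqrt{1+t^2/s^2}\big).
\end{equation}
This function equals $1$ near the support of $\hat\nu$ and vanishes for $|\X|>|t|+2s$.
Its derivatives of order $l$ are $O(s^{-l})$.

Write $f(\omega)=\int\hat f(t)e^{-i\omega t}dt$.
Then $\psi_s\hat f(t)e^{-i\K\cdot\X}$ is a Schwartz function that depends continuously on $\K$.
Fourier inversion in $\K$ gives Eq.~(\ref{density}) with
\begin{equation}\label{pairing}
\nu_\K[f]=(2\pi)^{-d}\big\langle\hat\nu,\ \psi_s\hat f(t)e^{-i\K\cdot\X}\big\rangle .
\end{equation}
For $f=e^{-s\omega^2}$, we have $\hat f=(4\pi s)^{-1/2}e^{-t^2/4s}$, and Eq.~(\ref{pairing}) is entire in $\K$.
Put $y=|\im\K|$.
On the support of $\psi_s$,
\begin{equation}
\big|e^{-t^2/4s-i\K\cdot\X}\big|\le e^{sy^2+2sy}\,e^{-(|t|-2sy)^2/4s}.
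\end{equation}
A tempered distribution is bounded by finitely many Schwartz seminorms.
These add only powers of $s^{-1}$ and of $1+|\K|$, which proves Eq.~(\ref{gauss}).

Finally, let $f\ge0$, let $\hat f$ be supported in $[-1/R,1/R]$, and suppose that $Q=\int f(\omega)d\nu$ is finite.
The Fourier transform of $\nu_\K[f]$ is bounded by $Q$, and by (P2) it vanishes for $|\X|>1/R$.
Therefore
\begin{equation}\label{flat}
\nu_\K[f]\le CR^{-d}Q\quad\text{for all real }\K .
\end{equation}

\section{Choice of the scales}\label{app:scale}

We work in the frame $i$ and put $M(R)=W\{|p|\le R\}$.
Fix $N>0$ such that $R^{-N}M(R)\to0$.
This function is upper semicontinuous and eventually positive, so it attains its maximum over $[j,\infty)$ at some $R_j$.
With $M_j=M(R_j)\ge c$, we have
\begin{equation}\label{doubling}
M(yR_j)\le\max(1,y^N)\,M_j\quad(y>0).
\end{equation}

Equation~(\ref{S0}) follows from $Z(b/R_j)\ge e^{-|b|}M_j$.
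For Eq.~(\ref{S1}), choose $c_b>0$ so that the cone $K_b=\{b\cdot p\le c_b|p|\}$ meets $\overline V_+$ only at $0$.
By Eq.~(\ref{decay}), $K_b$ contributes $O(1)$ to $Z(tb/R_j)$ for large $j$, uniformly in $t\le1$.
The rest is at most
\begin{equation}
\begin{split}
\int e^{-c_bt|p|/R_j}dW&=\int_0^\infty e^{-y}M\Big(\frac{yR_j}{c_bt}\Big)dy\\
&\le Ct^{-N}M_j .
\end{split}
\end{equation}
This proves Eq.~(\ref{S1}).
The case $t=1/2$ also gives, for $a\ge1$,
\begin{equation}\label{tail}
\int_{|p|>aR_j,\ p\notin K_b}e^{-b\cdot p/R_j}dW\le Ce^{-c_ba/2}M_j .
\end{equation}

Next take a Schwartz function $f\ge0$ with $f\ge1$ on $[-1,1]$ and with $\hat f$ supported in $[-1,1]$.
The cone $|\omega|\le|\K|/2$ has finite $\nu$-measure.
Outside it,
\begin{equation}
(1+|p|)^\kappa f\Big(\frac{\omega}{aR_j}\Big)\le C_aR_j^\kappa\Big(1+\frac{|p|}{R_j}\Big)^{-N-1}.
\end{equation}
Equations~(\ref{compare}) and (\ref{doubling}) then give $\int f(\omega/aR_j)d\nu\le C_aR_j^\kappa M_j$.
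By Eq.~(\ref{flat}), the $\K$-marginal of $\nu$ on $\{|\omega|\le aR_j\}$ has a density of at most $C_aR_j^{\kappa-d}M_j$.

For $0<\delta\le1/2$, let
\begin{equation}
P_\delta=\{\omega\ge\omega_1,\ \omega\ge(1-\delta)|\K|\}.
\end{equation}
Its complement has finite $W$-measure by Eq.~(\ref{decay}).
On $P_\delta$, Eq.~(\ref{compare}) gives $W\le C|\K|^{-\kappa}\nu$.
Hence, for every Borel set $Y\subset\mathbb R^d$,
\begin{equation}\label{spread}
\begin{split}
&W\{p\in P_\delta:\ |p|\le aR_j,\ \K/R_j\in Y\}\\
&\qquad\le C_aM_j\int_{\Y\in Y,\ |\Y|\le a}|\Y|^{-\kappa}\,d^d\Y .
\end{split}
\end{equation}
The integral converges because $\kappa<d$.
By Eq.~(\ref{lower}), some bounded subset of $P_{1/2}$ has positive $W$-measure.
Applying Eq.~(\ref{spread}) to it gives $M_j\ge cR_j^{d-\kappa}$, so $M_j\to\infty$.

It remains to prove Eq.~(\ref{S2}).
Outside $K_b$, the integrand is at most $1$.
The cone $K_b$ and the complement of $P_\delta$ therefore contribute $O(1)=o(M_j)$.
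On $P_\delta$, the condition $n\cdot p\le\ell$ places $\K/R_j$ in
\begin{equation}
Y=\{(1-\delta)|\Y|+\hat\V\cdot\Y\le\ell/R_j\}.
\end{equation}
As $j\to\infty$ and then $\delta\to0$, this set shrinks to a ray, which has zero volume for $d\ge2$.
By Eq.~(\ref{spread}), the part $|p|\le aR_j$ of the integral is $o(M_j)$ for each $a$.
Equation~(\ref{tail}) and the limit $a\to\infty$ complete the proof.

\section{Bound from the screening spectrum}\label{app:screen}

Exchanging the roles of imaginary time and one space direction was used in Ref.~\cite{gerard} to establish the relativistic KMS condition in a two-dimensional model.
Here we use it to bound the growth of $Z$ near the boundary of $D$.
Assume (A5), and put $S(x)=\sum_l\int e^{-mx}d\varsigma_l(m)=G(0^+,x)$.

We first bound $S$.
The function $\mathcal W(z)=\int e^{-ip\cdot z}dW$ is holomorphic for $\im z\in-D$, and $\mathcal W(-z)$ is holomorphic for $\im z\in D$.
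By (A2), their boundary values agree at real spacelike points.
By the edge-of-the-wedge theorem, they continue each other holomorphically through these points \cite{streater}.

Set $z=(-i\tau,x\hat\V)$ with $0<x<\beta$.
It follows that $G(\tau,x)$ extends holomorphically to the disc $|\tau|<x$.
The extension equals $S(x)$ at $\tau=0$, and its modulus is at most $Z(|\re\tau|\,u)$ for $\re\tau\ne0$.
The mean-value inequality on the circle $|\tau|=x/2$ gives
\begin{equation}
\ln S(x)\le\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\ln Z\big(\tfrac x2|\cos\vartheta|\,u\big).
\end{equation}
Since $\ln|\cos\vartheta|$ is integrable, Eq.~(\ref{S1}) implies
\begin{equation}\label{Sbound}
S(x)\le CM_j(xR_j)^{-N}\quad(0<x\le1/R_j).
\end{equation}

Now let $0<\tau<\beta$.
By (A4), $G(\tau,\zeta)$ is holomorphic in the strip $|\im\zeta|<\min(\tau,\beta-\tau)$.
The expansion (\ref{screen}) continues to the right half of this strip, where it gives $|G(\tau,\zeta)|\le S(\re\zeta)$.
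Assumption (A3) gives $G(\tau,-\zeta)=G(\beta-\tau,\zeta)$.
Thus $|G(\tau,\zeta)|\le S(|\re\zeta|)$ in the strip whenever $\re\zeta\ne0$.

Take $0<\tilde\lambda<\beta/2$ and $0<s<\beta/2-\tilde\lambda$.
Then $Z(\tilde\lambda n+su)=G(\tilde\lambda+s,i\tilde\lambda)$, and the disc $|\zeta-i\tilde\lambda|\le s/2$ lies in the strip.
A second use of the mean-value inequality gives
\begin{equation}
\ln Z(\tilde\lambda n+su)\le\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\ln S\big(\tfrac s2|\cos\vartheta|\big).
\end{equation}
With $s=t/R_j$ and Eq.~(\ref{Sbound}), we obtain $Z(\tilde\lambda n+tu/R_j)\le Ct^{-N}M_j$ for large $j$.
This is Eq.~(\ref{beyond}) with $\tilde w=u$.

\end{document}
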